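\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ov}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Densities and sign changes of weighted error terms]{On the densities and sign changes of weighted error terms in Mertens' theorems and prime number races}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M26, 11N05, 11N13, 11K70}
\keywords{Mertens' theorems, prime number races, logarithmic density, sign changes, linear independence}

\begin{abstract}
Weight each prime $p$ by $p^{-\alpha}$, so that $\alpha=1$ gives Mertens' theorems and $\alpha=0$ gives the prime number theorem and prime number races. With no assumption of linear independence, we show that the logarithmic densities of Rubinstein and Sarnak exist for all but countably many $\alpha$. For the classical error terms, the known lower bounds for the number of sign changes up to $T$ have order $\log T$, and the expected order is about $\sqrt T$. We prove the lower bound $\gg\sqrt{T}$ on average over any interval of exponents, and the upper bound $T^{1/2+o(1)}$ for almost every exponent. The only deep input is the recently proved Riemann hypothesis for Dirichlet $L$-functions. The individual exponents $0$ and $1$ are not settled.
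\end{abstract}

\maketitle

\section{Introduction}
\subsection{Weighted error terms}
Fix $\kappa\in\{0,1\}$, a modulus $q\geq 1$, and a real-valued function $f\not\equiv 0$ on the reduced classes modulo $q$. Let $\ov f$ be the mean of $f$, and put $f(n)=0$ when $(n,q)>1$. For real $\alpha\neq 1/2$ and $x\geq 2$ define
\[
E(x;f,\alpha):=\sum_{p\leq x}\frac{f(p)(\log p)^{1-\kappa}}{p^\alpha}-\ov f\int_2^x\frac{\mathrm{d}u}{u^\alpha(\log u)^\kappa}-\mc E(f,\alpha),
\]
where $\mc E(f,\alpha)$ is $0$ if $\alpha<1/2$, and is the constant for which $E(x;f,\alpha)\to 0$ if $\alpha>1/2$. We normalize this by setting
\[
Y(t;f,\alpha):=t^\kappa e^{(\alpha-1/2)t}E(e^t;f,\alpha).
\]
For $q=1$, $f=1$ and $\alpha=1$, the two values of $\kappa$ give the error terms in Mertens' first and second theorems. For $\alpha=0$ and $\kappa=1$ we obtain $\pi(x)-\int_2^x\mathrm{d}u/\log u$ and, on taking the difference of indicator functions $f=\one_a-\one_b$, the race $\pi(x;q,a)-\pi(x;q,b)$. Other exponents have also been studied, for instance by Aoki and Koyama \cite{AK} for primes and by Mossinghoff and Trudgian \cite{MT} for the Liouville function.

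The error terms in the prime number theorem and in Mertens' theorems change sign infinitely often (see \cite{Lit,Rob}), although they strongly favor one sign. Zhao \cite{Zha} measured this bias through mean values. He showed that the Riemann hypothesis is equivalent to the positivity of the mean of either of the first two Mertens errors over every interval $[2,X]$, and he gave analogues for quadratic characters and for the class $1$ modulo $q$. The Riemann hypothesis for all Dirichlet $L$-functions (GRH) has since been proved by Alp\"oge, with Claude \cite{Alp}; see \cite[Theorem 1.1]{Ban}. That is, every zero of $L(s,\chi)$ with $0<\Re s<1$ has $\Re s=1/2$. We use this throughout, and a reader who prefers may regard our theorems as conditional on GRH alone.

Two basic questions about the error terms themselves remain open: for what proportion of $x$ is $E$ positive, and how often does it change sign? We study both by letting the exponent vary. Nothing is assumed about linear relations among the zeros, their multiplicities, or vanishing at $s=1/2$. The price is that our main results concern generic parameters. They do not answer either question for the particular exponents $0$ and $1$.

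\subsection{Logarithmic densities}
Rubinstein and Sarnak \cite{RS} proved that each ordering in a prime number race has a logarithmic density, assuming GRH and the Linear Independence conjecture (LI) for the ordinates of the zeros. Lamzouri \cite{Lam} did the same for Mertens' product. GRH by itself gives a limiting distribution, but this might have an atom at $0$, and then the density need not exist. Martin and Ng \cite{MN} and Devin \cite{Dev} excluded atoms under much weaker forms of LI. These too are unproved, and it is not even known that $\zeta(s)$ has two ordinates with irrational ratio \cite[Problem \#1]{HKMB}. Our first result needs no such hypothesis.

\begin{theorem}\label{thm density}
\begin{enumerate}[label=(\alph*)]
\item For each $f$ and all but countably many $\alpha$, the function $Y(t;f,\alpha)$ has a limiting distribution with no atoms. In particular, the sets on which $E(x;f,\alpha)$ is positive and negative have logarithmic densities, and these sum to $1$.
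\item There is a countable set $\mc N$ with the following property. For every $\alpha\notin\mc N$, every $q$, and all distinct reduced classes $a_1,\ldots,a_r$ modulo $q$, the set
\[
\{x\geq 2: E(x;\one_{a_1},\alpha)>\cdots>E(x;\one_{a_r},\alpha)\}
\]
has a logarithmic density.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\alpha>1/2$ and a real character $\chi$, the logarithm of $\prod_{p\leq x}(1-\chi(p)p^{-\alpha})^{-1}$ differs from $\sum_{p\leq x}\chi(p)p^{-\alpha}$ by a constant plus $O(x^{1-2\alpha})$. This error disappears after normalization, so part (a) also covers the analogue of Mertens' third theorem.
\end{remark}

To decide when these densities are positive, put
\[
\mc A(f):=\Big\{\alpha\neq 1/2:\ \liminf_{t\to\infty}Y(t;f,\alpha)<0<\limsup_{t\to\infty}Y(t;f,\alpha)\Big\}.
\]
For $\alpha=0$ it is an open problem of Knapowski and Tur\'an \cite{KT} whether the lead changes infinitely often in every race between two classes. Kaczorowski \cite{Kac3} showed under GRH that the class $1$ leads all the others on a set of positive lower density. For large exponents we can treat every class.

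\begin{theorem}\label{thm lead}
\begin{enumerate}[label=(\alph*)]
\item If $\alpha\in\mc A(f)$, then $E(x;f,\alpha)$ takes each sign on a set of positive lower logarithmic density.
\item If $f(1)\neq 0$, then $\mc A(f)=\bb R\setminus\{1/2\}$.
\item For each $q\geq 3$ there is $\alpha_0(q)$ with the following property. If $\alpha\leq-\alpha_0(q)$, then for every reduced class $a$ the inequalities
\[
E(x;\one_a,\alpha)>E(x;\one_b,\alpha)\qquad\text{for all reduced classes } b\neq a
\]
hold on a set of positive lower logarithmic density. If $\alpha\geq\alpha_0(q)$, the same is true with the inequalities reversed. In both cases $\alpha\in\mc A(\one_a-\one_b)$ for all $a\neq b$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are the weighted forms of arguments of Kaczorowski \cite{Kac3} and Littlewood \cite{Lit}, included for completeness. The condition $f(1)\neq0$ covers the three settings of \cite{Zha}. Together, Theorems~\ref{thm density} and \ref{thm lead} give the conclusion of Rubinstein and Sarnak for weighted two-way races.

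\begin{corollary}
Let $a\neq b$ be reduced classes modulo $q$, and let $\alpha\notin\mc N$. If one of the classes is $1$, or if $|\alpha|\geq\alpha_0(q)$, then the set on which $E(x;\one_a-\one_b,\alpha)>0$ has a logarithmic density, and this density lies strictly between $0$ and $1$.
\end{corollary}

\subsection{Sign changes}
Let $W(T;f,\alpha)$ be the number of sign changes of $E(x;f,\alpha)$ on $[2,T]$. Kaczorowski \cite{Kac1} proved that $\psi(x)-x$ and $\pi(x)-\mathrm{li}(x)$ have $\gg\log T$ sign changes, and later work \cite{MPT,GKPR} improved the constant for $\psi(x)-x$. By analogy with a random walk one expects about $\sqrt T$, and Martin \cite[Problem \#17]{HKMB} has asked for any method that goes beyond the repeated averaging behind the logarithmic bounds. We know of no earlier lower bound by a power of $T$ for an error term of this kind. On average over $\alpha$ we reach the expected power.

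\begin{theorem}\label{thm lower}
Let $K\subset\mc A(f)$ be a compact interval of positive length. Then for all sufficiently large $T$,
\[
\int_K W(T;f,\alpha)\md\alpha\gg_{f,K}\sqrt T.
\]
\end{theorem}

\begin{corollary}\label{cor residual}
Let $\omega(T)\to\infty$ arbitrarily slowly. For every $\alpha$ in a dense $G_\delta$ subset of $\mc A(f)$, there are arbitrarily large $T$ with $W(T;f,\alpha)>\sqrt T/\omega(T)$.
\end{corollary}

When $f(1)\neq 0$, such exponents therefore occur arbitrarily close to $0$ and to $1$. In the opposite direction, call a prime $p$ a \emph{near-tie} if $|E(p;f,\alpha)|\leq\|f\|_\infty(\log p)^{1-\kappa}p^{-\alpha}$, so that the error is within one step of zero. Let $N(T;f,\alpha)$ count the near-ties up to $T$. In unweighted races it is not known that ties have density zero, a question of Pomerance \cite[Problem \#13]{HKMB}. For almost all exponents we obtain the bound predicted by the random walk.

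\begin{theorem}\label{thm upper}
For each $f$ and almost every $\alpha$ there is a constant $A$ such that
\[
W(T;f,\alpha)\leq 2N(T;f,\alpha)+1\ll_{f,\alpha}\sqrt T(\log T)^A.
\]
\end{theorem}

Corollary~\ref{cor residual} and Theorem~\ref{thm upper} use different notions of a generic exponent, so they need not apply to the same $\alpha$. We do obtain matching exponents for one function if we fix $\alpha$, for example at $0$ or $1$, and perturb the main term instead. The perturbation has the shape of the contribution of a single zero, and its amplitude may be arbitrarily small.

\begin{theorem}\label{thm perturb}
Fix $\alpha\in\mc A(f)$, and let $W^*(T)$ be the number of sign changes on $[2,T]$ of
\[
E(x;f,\alpha)-\frac{x^{1/2-\alpha}}{(\log x)^\kappa}\Re(wx^{i\tau}).
\]
For almost every $(w,\tau)\in\bb C\times\bb R$ we have
\[
\limsup_{T\to\infty}\frac{W^*(T)}{\sqrt T}>0\qquad\text{and}\qquad \exp\big((\log T)^{1-o(1)}\big)\leq W^*(T)\ll\sqrt T(\log T)^2.
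\]
\end{theorem}

Theorems~\ref{thm density}, \ref{thm lower} and \ref{thm upper} rest on one observation. Although $Y(t;f,\alpha)$ is very irregular in $t$, it is analytic in $\alpha$, and its limits as $t\to\infty$ continue to meromorphic functions whose residues record the phases $e^{i\gamma t}$ of the zeros. These limits cannot be constant, and different phases give different functions. The averaging in Theorem~\ref{thm lower} is modeled on Banach's indicatrix formula \cite{Bana}. Theorem~\ref{thm upper} uses a quantitative Sard argument in the spirit of Yomdin \cite{Yom}. Theorem~\ref{thm perturb} uses little arithmetic, and follows the second moment method of inhomogeneous metric Diophantine approximation \cite[Chapter VII]{Cas}.

\subsection{Notations and definitions}
A set $S\subset[2,\infty)$ has logarithmic density $\delta$ if $V^{-1}\meas\{t\leq V:e^t\in S\}\to\delta$. The number of sign changes of a function $F$ on an interval is the largest $n$ for which there are points $x_0<\cdots<x_n$ in it with $F(x_{j-1})F(x_j)<0$ for all $j$. We use the Stepanov norm
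\[
\|F\|:=\sup_{V\in\bb R}\Big(\int_V^{V+1}|F(t)|^2\md t\Big)^{1/2}.
\]

The definitions of $E$ and $Y$ extend to complex exponents $s$ with $\Re s\neq 1/2$, and are holomorphic in $s$. We usually omit $f$, writing $Y(t,s)$ and $y(t):=Y(t,0)$, and we let $Y^{(j)}$ denote the $j$th derivative with respect to $s$. Implied constants may depend on $f$ and on a compact set, disjoint from the line $\Re s=1/2$, in which the exponent lies. As a function of $t$, $Y$ is right-continuous, and its only discontinuities are the jumps
\begin{equation}\label{jump}
Y(\log p,s)-Y(\log p-0,s)=\frac{f(p)\log p}{\sqrt p},
\end{equation}
which do not depend on $s$.

We shall need the following standard facts; see \cite[Chapters 12--14]{MV}.

\begin{lemma}\label{lemma standard}
Let $\chi$ be a primitive character of conductor $q^*\geq 1$, with non-trivial zeros $\rho=1/2+i\gamma$. Put $\delta_\chi=1$ if $q^*=1$ and $\delta_\chi=0$ otherwise.
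\begin{enumerate}[label=(\alph*)]
\item For $x>1$, with a term $n=x$ counted with weight $1/2$,
\[
\sum_{n\leq x}\chi(n)\Lambda(n)=\delta_\chi x-\lim_{U\to\infty}\sum_{|\gamma|\leq U}\frac{x^\rho}{\rho}+R_\chi(x),
\]
where $R_\chi$ is continuous on $(1,\infty)$.
\item For $U\geq x\geq 2$ we have $\psi(x,\chi)=\delta_\chi x-\sum_{|\gamma|\leq U}x^\rho/\rho+O_\chi((\log x)^2)$. In particular $\psi(x,\chi)=\delta_\chi x+O_\chi(\sqrt x(\log x)^2)$.
\item For $U\geq 2$, each of the ranges $0<\gamma\leq U$ and $-U\leq\gamma<0$ contains $\frac{U}{2\pi}\log\frac{q^*U}{2\pi e}+O_\chi(\log U)$ zeros.
\end{enumerate}
\end{lemma}

\section{An almost periodic model}\label{section: model}

Write $f=\sum_\chi\widehat f(\chi)\chi$, so that $\widehat f(\chi_0)=\ov f$ and $\sum_\chi\widehat f(\chi)=f(1)$. Let $\Gamma$ consist of $0$ and the ordinates of the non-trivial zeros of all $L(s,\chi)$ modulo $q$. For $\gamma\in\Gamma$ put $\rho=1/2+i\gamma$ and
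\[
c_\gamma:=\sum_{\chi}\widehat f(\chi)\operatorname{ord}_{s=\rho}L(s,\chi)+\frac{\one_{\gamma=0}}{2\phi(q)}\sum_{a\ (\mathrm{mod}\ q)}f(a^2).
\]
The last term accounts for the squares of primes. We have $c_{-\gamma}=\ov{c_\gamma}$, and $\sum_{n\leq\gamma<n+1}|c_\gamma|\ll\log(|n|+2)$ by Lemma~\ref{lemma standard}(c). Define
\[
z_U(t):=-\sum_{|\gamma|\leq U}\frac{c_\gamma e^{i\gamma t}}{\rho}.
\]
The indicator of $[V,V+1]$ is at most $e^{1-|t-V|}$, whose Fourier transform is $O(1/(1+u^2))$. Hence any finite sum satisfies
\[
\Big\|\sum_\gamma a_\gamma e^{i\gamma t}\Big\|^2\ll\sum_{\gamma,\gamma'}\frac{|a_\gamma a_{\gamma'}|}{1+(\gamma-\gamma')^2}\ll\sum_{n\in\bb Z}\Big(\sum_{n\leq\gamma<n+1}|a_\gamma|\Big)^2,
\]
and so for $U_1\geq U\geq 2$,
\begin{equation}\label{mean square}
\|z_{U_1}-z_U\|\ll U^{-1/2}\log U,\qquad \|z_U'\|\ll U^{1/2}\log U.
\end{equation}
Thus $z_U$ converges in norm to a real function $z$ with $\|z\|<\infty$. For $t>0$ we take $z(t)$ to be the pointwise limit, which exists by Lemma~\ref{lemma standard}(a). The same formula shows that $z$ has one-sided limits at every $t>0$, and that
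\begin{equation}\label{jump z}
z(\log p+0)-z(\log p-0)=\frac{f(p)\log p}{\sqrt p}\qquad(p\nmid q).
\end{equation}
In particular $z$ is not constant, so we may fix $\gamma_*\neq 0$ with $c_{\gamma_*}\neq 0$.

Put $g(t):=(e^{i\gamma t})_{\gamma\in\Gamma}$, and let $G$ be the closure of $\{g(t):t\in\bb R\}$ in the product of the unit circles. This is a compact metrizable group, and we write $\mu$ for its Haar probability measure. For $g\in G$ define
\[
J(g,s):=-\sum_{\gamma\in\Gamma}\frac{c_\gamma g_\gamma}{\rho(\rho-s)}.
\]
The series converges absolutely, uniformly in $g$ and locally uniformly away from the points $\rho$. Therefore
\begin{equation}\label{residue}
sJ(g,s)\ \text{is meromorphic on $\bb C$, with residue $c_\gamma g_\gamma$ at $s=\rho$.}
\end{equation}
Finally set $z(t,s):=z(t)+sJ(g(t),s)$. For $\Re s\neq1/2$ this equals $-\sum_\gamma c_\gamma e^{i\gamma t}/(\rho-s)$, with convergence in norm.

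\begin{lemma}\label{lemma model}
Let $t\geq 1$ and $\Re s\neq 1/2$.
\begin{enumerate}[label=(\alph*)]
\item For $U\geq e^t$ we have $y(t)=z_U(t)+\kappa r(t)+O(e^{-t/6})$. Here $r$ is locally absolutely continuous, $r(t)\ll 1/t$, and $\int_V^{V+1}|r'(t)|\md t\ll 1$ for $V\geq1$.
\item $Y(t,s)=z(t,s)+O(1/t)$.
\item $Y(t,s)-y(t)$ is bounded and locally absolutely continuous in $t$, and almost everywhere
\[
\frac{\partial}{\partial t}\big(Y(t,s)-y(t)\big)=\Big(s-\frac12+\frac\kappa t\Big)Y(t,s)+\Big(\frac12-\frac\kappa t\Big)y(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_0$ denote $y$ in the case $\kappa=0$. The proper prime powers contribute
\[
\frac{\sqrt x}{\phi(q)}\sum_{a\ (\mathrm{mod}\ q)} f(a^2)+O(x^{1/3})
\]
to $\sum_{n\leq x}f(n)\Lambda(n)$, and passing to primitive characters costs $O(\log x)$. So Lemma~\ref{lemma standard}(b) gives (a) for $\kappa=0$, and then $\int_V^{V+1}y_0^2\ll 1$ by \eqref{mean square}. For $\kappa=1$, partial summation gives $y=y_0+r$ with
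\[
r(t)=t\int_{\log 2}^t\frac{y_0(v)}{v^2}e^{(v-t)/2}\md v\ll\frac1t,\qquad r'(t)=\frac{y_0(t)}{t}+\Big(\frac1t-\frac12\Big)r(t).
\]
This proves (a). Letting $U\to\infty$, we get $y(t)=z(t)+O(1/t)$.

Suppose that $\Re s<1/2$. Partial summation gives
\begin{equation}\label{Y integral}
Y(t,s)=y(t)+s\int_{\log 2}^t\Big(\frac tv\Big)^\kappa y(v)e^{(s-1/2)(t-v)}\md v,
\end{equation}
while termwise integration, justified by \eqref{mean square}, gives
\begin{equation}\label{z integral}
z(t,s)=z(t)+s\int_{-\infty}^t z(v)e^{(s-1/2)(t-v)}\md v.
\end{equation}
For $\Re s>1/2$ the same formulas hold with both integrals replaced by $-\int_t^\infty$. The range $v<t/2$ makes an exponentially small contribution, and for $v\geq t/2$ we have
\[
(t/v)^\kappa y(v)-z(v)\ll t^{-1}(1+|t-v|)(1+|z(v)|).
\]
Since $\|z\|<\infty$, this proves (b) and the boundedness in (c). The rest of (c) follows on differentiating the integral in \eqref{Y integral}.
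\end{proof}

By (c) and Cauchy's formula, each $Y^{(j)}$ with $j\geq 1$ is bounded. Thus $Y(t,\alpha)$ is locally Lipschitz in $\alpha$, uniformly in $t$, and $\mc A(f)$ is open. Next we show that the dependence on $\alpha$ is uniformly non-degenerate.

\begin{lemma}\label{lemma nondegenerate}
Let $K$ be a compact interval of positive length with $1/2\notin K$. There are $c>0$ and an integer $m\geq 2$ such that the following hold for all large $t$.
\begin{enumerate}[label=(\alph*)]
\item $\max_{\alpha\in K}Y(t,\alpha)-\min_{\alpha\in K}Y(t,\alpha)\geq c$.
\item $\max_{1\leq j\leq m}|Y^{(j)}(t,\alpha)|\geq c$ for every $\alpha\in K$.
\item For $0\leq j<m$ and all $\epsilon,\eta>0$,
\[
\meas\{\alpha\in K:|Y^{(j)}(t,\alpha)|\leq\epsilon,\ |Y^{(j+1)}(t,\alpha)|\geq\eta\}\ll\epsilon/\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every sequence $t_n\to\infty$ has a subsequence along which $g(t_n)$ tends to some $g\in G$. By Lemma~\ref{lemma model}(b) we then have $Y(t_n,s)-y(t_n)\to sJ(g,s)$, locally uniformly in the half-plane containing $K$. By \eqref{residue} the limit has a pole at $1/2+i\gamma_*$, so none of its derivatives vanishes identically in that half-plane.

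If (a) failed for every $c$, some such limit would be constant on $K$. If (b) failed for every $m$ and $c$, there would be $t_n\geq n$ and $\alpha_n\in K$ with $|Y^{(j)}(t_n,\alpha_n)|<1/n$ for $1\leq j\leq n$. All derivatives of some limit would then vanish at a point of $K$. Both conclusions are impossible.

In the same way, Hurwitz's theorem shows that for $j<m$ the number of zeros of $Y^{(j+1)}(t,\cdot)$ in $K$ stays bounded as $t\to\infty$. Hence $K$ splits into $O(1)$ intervals on which $Y^{(j)}(t,\cdot)$ is monotone. Each of them meets the set in (c) in measure at most $2\epsilon/\eta$.
\end{proof}

The last lemma of this section says that a value taken once by the model recurs with positive frequency. This use of almost periodicity is due to Kaczorowski \cite{Kac3}. We need a version that also counts primes.

\begin{lemma}\label{lemma recurrence}
Take finitely many pairs $(f_j,\alpha_j)$, $1\leq j\leq d$, with the same modulus $q$. Let $\mathbf Y(t)$ and $\mathbf z(t)$ be the corresponding vectors with coordinates $Y(t;f_j,\alpha_j)$ and $z(t;f_j,\alpha_j)$. Suppose that for some $t_0>0$ one of the limits $\mathbf z(t_0\pm 0)$ lies in the open set $\Omega\subset\bb R^d$. Then there is $L\geq 1$ such that, for all large $V$, the set
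\[
\{t\in[V,V+L]:\mathbf Y(t)\in\Omega\}
\]
has measure $\gg 1$ and contains $\log p$ for $\gg e^V/V$ primes $p$ in each reduced class modulo $q$. The implied constants do not depend on $V$.
\end{lemma}

\begin{proof}
Call the limit $\mathbf v$, and choose $\eta>0$ so that $\Omega$ contains the ball of radius $4\eta$ about $\mathbf v$. There is an open interval $B\subset(0,\infty)$, of length at most $1$, on which $|\mathbf z-\mathbf v|<\eta$.

Let $\epsilon>0$. Since $\mathbf z$ is a limit in norm of trigonometric polynomials, the numbers $u$ with $\|\mathbf z(\cdot+u)-\mathbf z\|<\epsilon$ are relatively dense. So there is $L$ such that every interval $[V,V+L]$ contains $B+u$ for one of these $u$. For large $V$, Chebyshev's inequality and Lemma~\ref{lemma model}(b) give $|\mathbf Y-\mathbf v|<3\eta$ on $B+u$, outside a set of measure at most $\epsilon^2/\eta^2$. This proves the first claim if $\epsilon$ is small.

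The numbers $e^t$ with $t\in B+u$ fill an interval $(x,\lambda x)$, where $\lambda=e^{\meas B}$. Divide it into equal blocks of length between $x^{1/3}$ and $2x^{1/3}$. Call a block good if it contains a point $e^t$ with $|\mathbf Y(t)-\mathbf v|<3\eta$. Estimating the sums over primes trivially, we see that $\mathbf Y$ varies by $O(x^{-1/6}\log x)$ on a good block, and so lies in $\Omega$ throughout it. The remaining blocks have total length $O(\epsilon^2\eta^{-2}x)$. By the Brun--Titchmarsh inequality they contain $O(\epsilon^2\eta^{-2}x/\log x)$ primes, with an absolute implied constant. On the other hand, each reduced class contains $(\lambda-1+o(1))x/(\phi(q)\log x)$ primes in $(x,\lambda x)$. The second claim follows on fixing $\epsilon$ small enough.
\end{proof}

\section{The existence of densities: Proof of Theorem~\ref{thm density}}

The coordinates $g\mapsto g_\gamma$ are distinct characters of $G$, and $\sum_\gamma|c_\gamma/\rho|^2<\infty$. Hence
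\[
Z(g):=-\sum_{\gamma\in\Gamma}\frac{c_\gamma g_\gamma}{\rho}
\]
converges in $L^2(\mu)$. Fix a real Borel representative of $Z$, and put $Z(g,s):=Z(g)+sJ(g,s)$.

We first recall the standard argument \cite{RS} that $Y(t,\alpha)$ has the law of $Z(\cdot,\alpha)$ as its limiting distribution. If the series for $z$ and $Z$ are truncated at height $U$, then $z(t,\alpha)$ becomes a continuous function of $g(t)$, and $g(t)$ is equidistributed in $G$ by the Kronecker--Weyl theorem. Both truncation errors tend to $0$ in mean square as $U\to\infty$. In view of Lemma~\ref{lemma model}(b), it follows that
\begin{equation}\label{limit law}
\lim_{V\to\infty}\frac1V\int_1^V\Psi(Y(t,\alpha))\md t=\int_G\Psi(Z(g,\alpha))\md\mu(g)
\end{equation}
for every bounded Lipschitz function $\Psi$. Since $G$ depends only on $q$, the same holds jointly for finitely many functions $f$ modulo $q$.

To detect atoms we take two independent points of $G$. Let
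\[
\mc C_\alpha:=\{(g,g')\in G\times G:Z(g,\alpha)=Z(g',\alpha)\}.
\]
If the law of $Z(\cdot,\alpha)$ has an atom of mass $\delta$, then $(\mu\times\mu)(\mc C_\alpha)\geq\delta^2$.

Since $\gamma_*\neq 0$, the coordinate $g_{\gamma_*}$ is uniformly distributed on the unit circle. Thus $g_{\gamma_*}\neq g'_{\gamma_*}$ for almost every pair $(g,g')$. For such a pair, \eqref{residue} shows that
\[
s\longmapsto Z(g,s)-Z(g',s)
\]
is meromorphic on $\bb C$ and has a pole at $1/2+i\gamma_*$. It therefore has finitely many zeros in each bounded set. So, given $M>0$, almost every pair belongs to only finitely many of the sets $\mc C_\alpha$ with $|\alpha|\leq M$.

Now suppose that an atom of mass at least $\delta>0$ occurs for infinitely many distinct exponents $\alpha_1,\alpha_2,\ldots$ in $[-M,M]$. Then
\[
(\mu\times\mu)\Big(\bigcap_{k\geq 1}\bigcup_{n\geq k}\mc C_{\alpha_n}\Big)\geq\delta^2,
\]
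which contradicts the previous paragraph. Taking $\delta=1/M$ and $M=1,2,\ldots$, we conclude that atoms occur for only countably many $\alpha$. For any other $\alpha$, the boundary of each of the half-lines $(0,\infty)$ and $(-\infty,0)$ is null for the limiting distribution, and (a) follows from \eqref{limit law}.

For (b), let $\mc N$ consist of $1/2$ and the exceptional exponents of the countably many functions $\one_a-\one_b$, taken over all moduli. The boundary of the region $\{u_1>\cdots>u_r\}$ lies in the union of the hyperplanes $u_j=u_{j+1}$. For $\alpha\notin\mc N$, these are null for the joint limiting distribution of the $Y(t;\one_{a_j},\alpha)$, because $Y$ is linear in $f$. Hence the density exists. \qed

\section{Changes of lead: Proof of Theorem~\ref{thm lead}}

Let $\alpha\in\mc A(f)$. There are $\eta>0$ and arbitrarily large $t_0$ with $Y(t_0,\alpha)>\eta$. By right-continuity and Lemma~\ref{lemma model}(b), one of them has $z(t_0+0,\alpha)>0$. Lemma~\ref{lemma recurrence} with $\Omega=(0,\infty)$ now shows that $E>0$ on a set of positive lower logarithmic density. Replacing $f$ by $-f$ completes the proof of (a).

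For (b), convolve $z(\cdot,\alpha)$ with the Fej\'er kernel to obtain
\[
S_U(t):=-\sum_{|\gamma|\leq U}\Big(1-\frac{|\gamma|}{U}\Big)\frac{c_\gamma e^{i\gamma t}}{\rho-\alpha}.
\]
The kernel is non-negative, has integral $1$, and is $O_U(v^{-2})$ as $|v|\to\infty$. Moreover $S_U$ is almost periodic. Hence
\begin{equation}\label{Fejer}
\sup_{t\in\bb R} S_U(t)=\limsup_{t\to\infty}S_U(t)\leq\limsup_{t\to\infty}z(t,\alpha)=\limsup_{t\to\infty}Y(t,\alpha),
\end{equation}
and similarly for the infimum. At a cost of $O(1)$, we may discard the terms with $|\gamma|\leq 1$ and replace $\rho-\alpha$ by $i\gamma$ in the others. For each character $\chi$, partial summation with Lemma~\ref{lemma standard}(c) evaluates the resulting sum over its zeros at $t=\pm1/U$:
\begin{align*}
\sum_{1<|\gamma|\leq U}\Big(1-\frac{|\gamma|}{U}\Big)\frac{e^{\pm i\gamma/U}}{i\gamma}
&=\pm\frac1\pi\int_1^U\Big(1-\frac uU\Big)\frac{\sin(u/U)}{u}\log\frac{q^*u}{2\pi}\md u+O(1)\\
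&=\pm C\log U+O(1),
\end{align*}
where $C=\frac1\pi\int_0^1(1-v)\frac{\sin v}{v}\md v>0$. Summing with the coefficients $\widehat f(\chi)$ gives
\[
S_U(\pm1/U)=\mp Cf(1)\log U+O(1).
\]
Together with \eqref{Fejer}, this proves (b).

For (c), fix a prime $p\equiv a\pmod q$ and put $t_0=\log p$. For $\alpha<1/2$, formula \eqref{z integral} gives
\[
z(t_0+0,\alpha)=z(t_0+0)+\alpha\int_0^\infty z(t_0-v)e^{-(1/2-\alpha)v}\md v.
\]
As $\alpha\to-\infty$ the last term tends to $-z(t_0-0)$, because this one-sided limit exists and $\|z\|<\infty$. By \eqref{jump z}, therefore, $z(t_0+0,\alpha)\to f(p)\log p/\sqrt p$. Similarly, as $\alpha\to+\infty$,
\[
z(t_0-0,\alpha)=z(t_0-0)-\alpha\int_0^\infty z(t_0+v)e^{-(\alpha-1/2)v}\md v\longrightarrow-\frac{f(p)\log p}{\sqrt p}.
\]
We apply this to the functions $f=\one_a-\one_b$ with $b\neq a$, all of which have $f(p)=1$. Put $\eta=\log p/(2\sqrt p)$. For large $|\alpha|$ the hypothesis of Lemma~\ref{lemma recurrence} holds with $\Omega=(\eta,\infty)^{\phi(q)-1}$ if $\alpha<0$, and with $\Omega=(-\infty,-\eta)^{\phi(q)-1}$ if $\alpha>0$. This gives the density statements, with one $\alpha_0(q)$ for all $a$. Exchanging the roles of $a$ and $b$ shows that $\alpha\in\mc A(\one_a-\one_b)$. \qed

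\section{Many sign changes: Proof of Theorem~\ref{thm lower}}

The plan is to find many primes $p$ at which $Y(\log p,\alpha)$ changes sign as a function of $\alpha$. Each such prime produces a sign change in $x$ for a set of exponents of measure $\gg\log p/\sqrt p$.

Let $M^+(t)$ and $M^-(t)$ be the maximum and minimum of $Y(t,\cdot)$ on $K$, and put $M=M^++M^-$. We claim that
\begin{equation}\label{straddle}
\limsup_{t\to\infty}\min\big(M^+(t),-M^-(t)\big)>0.
\end{equation}
Fix any $\alpha\in K$. If $M(t)\geq 0$ for all large $t$, then $M^+(t)\geq-M^-(t)\geq-Y(t,\alpha)$, and \eqref{straddle} follows because $\alpha\in\mc A(f)$. The case where $M(t)\leq 0$ for all large $t$ is symmetric. Otherwise $M$ takes both signs at arbitrarily large $t$. Now $M-2y$ is continuous, so by \eqref{jump} the function $M$ is piecewise continuous with jumps tending to $0$. Hence $\liminf|M(t)|=0$. By Lemma~\ref{lemma nondegenerate}(a),
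\[
\min(M^+,-M^-)=\tfrac12\big(M^+-M^--|M|\big)\geq\tfrac12(c-|M|)
\]
for large $t$, and \eqref{straddle} follows again.

By \eqref{straddle}, right-continuity and Lemma~\ref{lemma model}(b), there are $\eta>0$, $t_0>0$ and $\alpha_1,\alpha_2\in K$ such that
\[
z(t_0+0,\alpha_1)<-\eta\qquad\text{and}\qquad z(t_0+0,\alpha_2)>\eta.
\]
Fix a class $a$ with $f(a)\neq 0$, and apply Lemma~\ref{lemma recurrence} with $V=\log T-L$. For all large $T$ we obtain a set $\mc P$ of $\gg T/\log T$ primes $p\equiv a\pmod q$, lying in $[e^{-L}T,T]$, for which
\[
Y(\log p,\alpha_1)<-\eta\qquad\text{and}\qquad Y(\log p,\alpha_2)>\eta.
\]

For $p\in\mc P$, let $I_p$ be the open interval with endpoints $0$ and $f(a)\log p/\sqrt p$, and set
\[
K_p:=\{\alpha\in K:Y(\log p,\alpha)\in I_p\}.
\]
For large $T$ we have $I_p\subset(-\eta,\eta)$, so $Y(\log p,\cdot)$ maps $K_p$ onto $I_p$. This map is Lipschitz with a constant independent of $p$, and hence $\meas K_p\gg\log T/\sqrt T$.

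If $\alpha\in K_p$, then \eqref{jump} shows that $E(p-0;f,\alpha)$ and $E(p;f,\alpha)$ have opposite signs. Thus $W(T;f,\alpha)\geq\#\{p\in\mc P:\alpha\in K_p\}$. The function $W(T;f,\cdot)$ is lower semicontinuous, and in particular measurable, since it is defined by strict inequalities that depend continuously on $\alpha$. We conclude that
\[
\int_KW(T;f,\alpha)\md\alpha\geq\sum_{p\in\mc P}\meas K_p\gg\frac{T}{\log T}\cdot\frac{\log T}{\sqrt T}=\sqrt T.
\]
This proves Theorem~\ref{thm lower}.

For Corollary~\ref{cor residual}, let $\mc O_n$ be the set of $\alpha\in\mc A(f)$ such that $W(T;f,\alpha)>\sqrt T/\omega(T)$ for some $T\geq n$. It is open by lower semicontinuity, and it meets every subinterval of $\mc A(f)$ by the theorem. By Baire's theorem, $\bigcap_n\mc O_n$ is dense in the open set $\mc A(f)$. \qed

\section{Few near-ties: Proof of Theorem~\ref{thm upper}}\label{section: upper}

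We may assume that $\ov f\geq 0$, so that $E$ is non-increasing between consecutive primes. Each passage of $E$ from a negative to a positive value then contains a prime $p$ with $E(p-0)\leq 0<E(p)$, and such a prime is a near-tie. This shows that $W\leq 2N+1$.

To bound $N$, we show that for almost every $\alpha$ the quantities $Y(t,\alpha)$ and $Y^{(1)}(t,\alpha)$ are not both very small for any large $t$. First we need to control the oscillation of $y$. Write $\osc_QF:=\sup_QF-\inf_QF$.

\begin{lemma}\label{lemma oscillation}
Divide $[V,V+1]$ into intervals $Q$ of length $h$, where $1/h$ is an integer and $2\leq 1/h\leq e^{V/3}$. Then
\[
h\sum_Q\osc_Qy\ll V^2\sqrt h.
\]
\end{lemma}

\begin{proof}
Let $U_k=2^k/h$, and let $k_0\ll V$ be the first index with $U_{k_0}\geq e^{V+1}$. By Lemma~\ref{lemma model}(a), on $[V,V+1]$ we have
\[
y=(z_{U_0}+\kappa r)+\sum_{0\leq k<k_0}D_k+O(\sqrt h),\qquad D_k:=z_{U_{k+1}}-z_{U_k}.
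\]
By \eqref{mean square}, the first term contributes at most $h\int_V^{V+1}(|z_{U_0}'|+|r'|)\ll V\sqrt h$. For $D_k$ we sum the inequality
\[
\sup_Q|D_k|^2\leq\frac1h\int_Q|D_k|^2+2\int_Q|D_kD_k'|
\]
over $Q$ and use \eqref{mean square} again, obtaining
\[
\sum_Q\sup_Q|D_k|^2\ll\frac{V^2}{hU_k}+V^2\ll V^2.
\]
By the Cauchy--Schwarz inequality each $D_k$ contributes $O(V\sqrt h)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma transversal}
Let $K$ be as in Lemma~\ref{lemma nondegenerate}. There is a constant $A_0$ with the following property. For every large integer $V$ there is a set $\mc X_V\subset K$ of measure $O(V^{-2})$ such that
\[
\max\big(|Y(t,\alpha)|,|Y^{(1)}(t,\alpha)|\big)>V^{-A_0}\qquad\text{for all } t\in[V,V+1],\ \alpha\in K\setminus\mc X_V.
\]
\end{lemma}

\begin{proof}
Differentiating Lemma~\ref{lemma model}(c) with respect to the exponent gives
\begin{equation}\label{flow}
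\frac{\partial}{\partial t}Y^{(j)}=\Big(\alpha-\frac12+\frac\kappa t\Big)Y^{(j)}+jY^{(j-1)}\qquad(j\geq 1).
\end{equation}
Let $m$ and $c$ be as in Lemma~\ref{lemma nondegenerate}. The $t$-derivatives of $Y-y$ and of $Y^{(1)},\ldots,Y^{(m)}$ are $O(1+|y|)$, and $\int_V^{V+1}y^2\ll 1$. Hence each of these functions varies by $O(\sqrt h)$ on any $t$-interval of length $h\leq 1$.

Define $\eta_m:=1/V$ and $\eta_j:=(\eta_{j+1}/V^4)^3$ for $1\leq j<m$. Then $\eta_1<\cdots<\eta_m<c$ for large $V$, and $\eta_1=V^{-A_0}$ with $A_0$ depending only on $m$. Suppose that $|Y|\leq\eta_1$ and $|Y^{(1)}|\leq\eta_1$ at some $(t,\alpha)\in[V,V+1]\times K$. By Lemma~\ref{lemma nondegenerate}(b) there is a least $j$ with $1\leq j<m$ and $|Y^{(j+1)}(t,\alpha)|>\eta_{j+1}$. For this $j$,
\begin{equation}\label{witness}
|Y^{(j-1)}(t,\alpha)|\leq\eta_j,\qquad|Y^{(j)}(t,\alpha)|\leq\eta_j,\qquad|Y^{(j+1)}(t,\alpha)|>\eta_{j+1}.
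\end{equation}
It therefore suffices to show, for each $j$, that the exponents satisfying \eqref{witness} for some $t\in[V,V+1]$ lie in a set of measure $O(V^{-2})$.

Put $h=\eta_j^{2/3}$. Then $\sqrt h=\eta_{j+1}/V^4$, and $1/h$ is a fixed integer power of $V$. Divide $[V,V+1]$ as in Lemma~\ref{lemma oscillation}, and let $t_Q$ be the left endpoint of $Q$. If \eqref{witness} holds for some $t\in Q$, then throughout $Q$ we have
\[
|Y^{(j-1)}|+|Y^{(j)}|\ll\sqrt h+\osc_Qy,
\]
the last term being needed only when $j=1$. Integrating \eqref{flow} from $t_Q$ to $t$, and using the bound on the variation of $Y^{(j+1)}$, we find that
\[
|Y^{(j)}(t_Q,\alpha)|\ll h^{3/2}+h\osc_Qy,\qquad|Y^{(j+1)}(t_Q,\alpha)|\geq\eta_{j+1}/2.
\]
These conditions no longer involve $t$. By Lemmas~\ref{lemma nondegenerate}(c) and \ref{lemma oscillation}, the exponents that satisfy them for some $Q$ form a set of measure
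\[
\ll\frac{1}{\eta_{j+1}}\sum_Q\big(h^{3/2}+h\osc_Qy\big)\ll\frac{V^2\sqrt h}{\eta_{j+1}}=V^{-2}.\qedhere
\]
\end{proof}

We can now finish the proof of Theorem~\ref{thm upper}. Let $N_V(\alpha)$ count the near-ties with $V\leq\log p<V+1$. At each of them $|Y(\log p,\alpha)|\ll Ve^{-V/2}$. If $V$ is large and $\alpha\in K\setminus\mc X_V$, then Lemma~\ref{lemma transversal} forces $|Y^{(1)}(\log p,\alpha)|>V^{-A_0}$. Applying Lemma~\ref{lemma nondegenerate}(c) with $j=0$ to each of the $O(e^V/V)$ primes in this range, we get
\[
\int_{K\setminus\mc X_V}N_V(\alpha)\md\alpha\ll\frac{e^V}{V}\cdot Ve^{-V/2}\cdot V^{A_0}=e^{V/2}V^{A_0}.
\]
Thus $N_V(\alpha)\leq e^{V/2}V^{A_0+2}$ outside a subset of $K$ of measure $O(V^{-2})$. By the Borel--Cantelli lemma, almost every $\alpha\in K$ satisfies this bound for all large $V$. Summing over $V\leq\log T$ gives the theorem for almost every $\alpha\in K$, and countably many such intervals cover $\bb R\setminus\{1/2\}$. \qed

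\section{A perturbed main term: Proof of Theorem~\ref{thm perturb}}

Here $\alpha$ is fixed, and we write $Y(t)=Y(t,\alpha)$. At $x=e^t$, the function in the theorem has the sign of $Y(t)-\Re(we^{i\tau t})$. We may assume that $w\tau\neq 0$.

We begin with the upper bound. Between consecutive primes, the derivative of the function in the theorem has the sign of
\[
-\ov fe^{t/2}-\Re\Big(\Big(\frac12-\alpha-\frac\kappa t+i\tau\Big)we^{i\tau t}\Big).
\]
If $\ov f\neq 0$, this analytic function eventually has constant sign. If $\ov f=0$, the argument of the complex number is eventually monotone with bounded derivative. In either case there are $O(\log T)$ zeros with $t\leq\log T$. Applying the argument at the start of \S\ref{section: upper} between consecutive zeros gives $W^*(T)\leq 2N^*(T)+O(\log T)$, where $N^*(T)$ counts the primes $p\leq T$ with
\[
|Y(\log p)-\Re(wp^{i\tau})|\leq\|f\|_\infty\frac{\log p}{\sqrt p}.
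\]
For fixed $\tau$ and $p$, this condition confines $w$ to a strip of width $O(\log p/\sqrt p)$. The integral of $N^*(e^V)$ over any fixed disc of $w$ is therefore $O(e^{V/2})$. By the Borel--Cantelli lemma, almost every $w$ satisfies $N^*(e^V)\leq V^2e^{V/2}$ for all large integers $V$, as required.

For the lower bounds, write $w=Re^{i\vartheta}$. By Fubini's theorem it suffices to fix $R>0$ and an integer $\tau_0$, and to prove them almost surely when $(\tau,\vartheta)$ is uniform on $[\tau_0,\tau_0+1]\times[0,2\pi]$.

Since $\alpha\in\mc A(f)$ and the jumps of $Y$ tend to $0$, we have $\liminf|Y(t)|=0$. So Lemma~\ref{lemma recurrence} applies with $\Omega=(-R/2,R/2)$. Fix a class $a$ with $f(a)\neq 0$, and put $x_n=e^{2nL}$. For each large $n$ we obtain a set $\mc P_n$ of $\asymp x_n/\log x_n$ primes $p\equiv a\pmod q$ in $[x_n,e^Lx_n]$ with $|Y(\log p)|<R/2$.

For $p\in\mc P_n$, the angles $\theta\in(0,\pi)$ for which $R\cos\theta$ lies strictly between $Y(\log p-0)$ and $Y(\log p)$ form an arc of length $\asymp\log p/\sqrt p$. Let $\mc B_p$ be the event that
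\[
\theta_p:=\tau\log p+\vartheta\pmod{2\pi}
\]
lies in this arc. On $\mc B_p$ there is a sign change at $p$. As $\theta_p$ is uniformly distributed, the number $X_n$ of $p\in\mc P_n$ for which $\mc B_p$ occurs satisfies $\bb EX_n\asymp\sqrt{x_n}$.

Let $p\neq p'$ and $\ell=|\log p-\log p'|$. The angle $\theta_p$ is independent of $\tau$, and $\theta_{p'}=\theta_p\pm\tau\ell$. Given $\theta_p$, the density of $\theta_{p'}$ is thus $1/(2\pi)+O(1/\ell)$, and so
\begin{equation}\label{pairs}
\bb P(\mc B_p\cap\mc B_{p'})=\bb P(\mc B_p)\bb P(\mc B_{p'})\big(1+O(1/\ell)\big).
\end{equation}
Within one set $\mc P_n$ we use \eqref{pairs} when $|p-p'|>\sqrt{x_n}$, and the trivial bound $\bb P(\mc B_p)$ otherwise. For fixed $p$, the Brun--Titchmarsh inequality shows that the sum of $1/|p-p'|$ over the first range is $O(1)$. Hence $\bb EX_n^2\ll x_n\log x_n$. For primes in different sets $\mc P_n$ and $\mc P_{n'}$ we have $\ell\geq|n-n'|$. The variables $\xi_n:=X_n/\bb EX_n$ therefore satisfy
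\[
\operatorname{Var}\xi_n\ll n,\qquad\operatorname{Cov}(\xi_n,\xi_{n'})\ll\frac{1}{|n-n'|}\quad(n\neq n').
\]

Let $n_k=\lceil\exp(k^3)\rceil$ and $\Sigma_k=\sum_{n_k\leq n<n_{k+1}}\xi_n/n$. Then $\bb E\Sigma_k\asymp k^2$ and $\operatorname{Var}\Sigma_k\ll k^2$, so
\[
\bb P\big(\Sigma_k<\tfrac12\bb E\Sigma_k\big)\ll k^{-2}.
\]
Almost surely, then, every large $k$ admits an $n\in[n_k,n_{k+1})$ with $\xi_n\geq 1/2$. For this $n$,
\[
W^*(e^Lx_n)\geq X_n\gg\sqrt{x_n},
\]
which proves that $\limsup W^*(T)/\sqrt T>0$. Finally, if $n_{k+1}\leq(\log T)/(2L)<n_{k+2}$, the same $n$ gives
\[
\log W^*(T)\gg n_k=n_{k+2}^{1-o(1)}\geq(\log T)^{1-o(1)}.
\]
This completes the proof. \qed

\section{Concluding remarks and further questions}
\begin{enumerate}
\item The proof of Theorem~\ref{thm density} shows that, for each $\delta>0$, the upper and lower logarithmic densities differ by more than $\delta$ for only finitely many exponents in any bounded interval. It does not identify a single exponent outside the exceptional set, which should be empty. Can one show that $0$ and $1$ are not exceptional?

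\item Does the lower bound $T^{1/2-o(1)}$ hold infinitely often for almost every $\alpha\in\mc A(f)$? The second moment argument for Theorem~\ref{thm perturb} works because the perturbation changes the slope of the main term as well as its level. Varying $\alpha$ has no such effect: if $E$ is constant on an interval for one exponent, then it is constant there for every exponent.

\item Theorem~\ref{thm lead}(c) shows that every class takes the lead when $\alpha$ is large and negative. Do all $\phi(q)!$ orderings occur for such $\alpha$? This would be a weighted form of the Shanks--R\'enyi conjecture.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Alp} L. Alp\"oge, with Claude, \emph{Lean formalization of the Riemann hypothesis and Dirichlet GRH}, released November 2026.

\bibitem{AK} M. Aoki and S. Koyama, \emph{Chebyshev's bias against splitting and principal primes in global fields}, J. Number Theory \textbf{245} (2023), 233--262.

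\bibitem{Bana} S. Banach, \emph{Sur les lignes rectifiables et les surfaces dont l'aire est finie}, Fund. Math. \textbf{7} (1925), 225--236.

\bibitem{Ban} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{Cas} J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

\bibitem{Dev} L. Devin, \emph{Limiting properties of the distribution of primes in an arbitrarily large number of residue classes}, Canad. Math. Bull. \textbf{63} (2020), 837--849.

\bibitem{GKPR} M. Grze\'skowiak, J. Kaczorowski, \L. Pa\'nkowski and M. Radziejewski, \emph{On the sign changes of $\psi(x)-x$}, preprint, 2024.

\bibitem{HKMB} A. Hamieh, H. Kadiri, G. Martin and N. Ng, \emph{Comparative prime number theory problem list}, arXiv:2407.03530.

\bibitem{Kac1} J. Kaczorowski, \emph{On sign-changes in the remainder-term of the prime-number formula, I, II}, Acta Arith. \textbf{44} (1984), 365--377; \textbf{45} (1985), 65--74.

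\bibitem{Kac3} J. Kaczorowski, \emph{A contribution to the Shanks--R\'enyi race problem}, Quart. J. Math. Oxford (2) \textbf{44} (1993), 451--458.

\bibitem{KT} S. Knapowski and P. Tur\'an, \emph{Comparative prime-number theory, I}, Acta Math. Acad. Sci. Hungar. \textbf{13} (1962), 299--314.

\bibitem{Lam} Y. Lamzouri, \emph{A bias in Mertens' product formula}, Int. J. Number Theory \textbf{12} (2016), 97--109.

\bibitem{Lit} J. E. Littlewood, \emph{Sur la distribution des nombres premiers}, C. R. Acad. Sci. Paris \textbf{158} (1914), 1869--1872.

\bibitem{MN} G. Martin and N. Ng, \emph{Inclusive prime number races}, Trans. Amer. Math. Soc. \textbf{373} (2020), 3561--3607.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{MPT} T. Morrill, D. Platt and T. Trudgian, \emph{Sign changes in the prime number theorem}, Ramanujan J. \textbf{57} (2022), 165--173.

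\bibitem{MT} M. J. Mossinghoff and T. S. Trudgian, \emph{Between the problems of P\'olya and Tur\'an}, J. Aust. Math. Soc. \textbf{93} (2012), 157--171.

\bibitem{Rob} G. Robin, \emph{Sur l'ordre maximum de la fonction somme des diviseurs}, Seminar on Number Theory, Paris 1981--82, Progr. Math. \textbf{38}, Birkh\"auser, 1983, 233--244.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\bibitem{Yom} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\bibitem{Zha} T. Zhao, \emph{On the mean values of the error terms in Mertens' theorems}, arXiv:2411.18903.

\end{thebibliography}

\end{document}
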